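# Stability of holographic dark energy in Rastall theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of holographic dark energy in Rastall theory has been judged by the sign of its adiabatic squared sound speed. Here the apparent-horizon cutoff is imposed locally, through the Einstein tensor, and the linear perturbation equations are derived for an arbitrary horizon entropy. For a positive Rastall parameter $\eta$, we prove that no entropy and no algebraic interaction gives a matter era, later acceleration and well-posed perturbations together. For every $\eta<0$, Tsallis entropy with exponent $\delta>(1-7\eta)/(1-4\eta)$ gives all three without any interaction. The solution is unique and tends to de Sitter space, and its perturbations stay bounded for all future time, uniformly in the wavelength. The threshold is sharp. For a range of interacting models, a necessary and sufficient stability condition on the couplings is also found. In the non-interacting case, the stable vacuum mode is subluminal at all times only if $\eta\le-1/2$.

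## I. INTRODUCTION

The holographic hypothesis ties the vacuum energy to the entropy of a cosmic horizon [1,2]. With the area law and the Hubble radius as cutoff, it does not accelerate the Universe in general relativity [2]. Generalized entropies [3] avoid this difficulty, and lead to Tsallis holographic dark energy (THDE) [4].

Ghaffari, Mamon, Moradpour and Ziaie [5] carried holographic dark energy (HDE) and THDE over to Rastall theory [6]. Their numerical solutions show a transition to acceleration. They concluded that an interaction with dark matter is needed for THDE to have an acceptable future, and they called a model stable when $v_s^2=\dot p_\Lambda/\dot\rho_\Lambda>0$, following Ref. [7]. More recently, Sadeghnezhad *et al.* [8] fitted a related model to DESI DR2 and other background data and found $\eta\simeq0.10$.

The ratio $v_s^2$ is a background quantity, and it need not be the speed of any perturbation [9]. In general relativity, this was shown to matter for the event-horizon cutoff [10], and Ricci dark energy has also been perturbed directly [11]. In Rastall theory, perturbations have been studied with a vacuum equation of state $p=-\rho$ [12–14]. To our knowledge, they have not been derived for a holographic vacuum.

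In the next section we derive them for any entropy and find the true propagation speeds. Sec. III rules out $\eta>0$. Sec. IV shows that $\eta<0$ gives stable models, first without and then with an interaction. Sec. V relates the results to published fits, and the last section is a summary. We set $c=\hbar=k_B=1$ and take the Rastall coupling $\kappa$ to be positive, which is the condition for a positive horizon entropy in Ref. [5]. It is absorbed into the densities.

## II. HDE IN RASTALL THEORY

The field equations, with $\eta\ne0$, are

$$G_{\mu\nu}+\eta\, g_{\mu\nu}R=\rho_m u_\mu u_\nu+T^\Lambda_{\mu\nu}.\tag{1}$$

Matter has density $\rho_m>0$ and four-velocity $u^\mu$. The vacuum has no anisotropic stress:

$$T^\Lambda_{\mu\nu}=(\rho_\Lambda+p_\Lambda)u_\mu u_\nu+p_\Lambda g_{\mu\nu}+\pi_\mu u_\nu+u_\mu\pi_\nu,\qquad \pi_\mu u^\mu=0 .$$

To first order, this is a perfect fluid with its own velocity wherever $\rho_\Lambda+p_\Lambda\neq0$. We use the momentum density $\pi_\mu$ as the variable because it stays regular at the phantom line.

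It is convenient to put Eq. (1) in Einstein form [15] by defining

$$\rho=G_{\mu\nu}u^\mu u^\nu,\qquad p=\tfrac13G_{\mu\nu}(g^{\mu\nu}+u^\mu u^\nu),\qquad R=\rho-3p .$$

In an FRW universe of any spatial curvature, the apparent horizon satisfies $\tilde r_A^{-2}=\rho/3$. Ref. [5] defines the model only on homogeneous backgrounds, so an extension is needed to discuss perturbations. **We assume that $\tilde r_A^{-2}=\rho/3$ defines the cutoff at every point.** This adds no parameter. To first order, it also does not depend on which fluid supplies $u^\mu$.

The holographic rule $\rho_\Lambda\propto S(A)/\tilde r_A^4$, with $A=4\pi\tilde r_A^2$, now reads

$$\rho_\Lambda=F(\rho)>0,\qquad n\equiv\frac{d\ln S}{d\ln A}=2-\frac{\rho F_\rho}{F},\tag{2}$$

where $F$ is any smooth positive function. THDE has $F=B\rho^{2-\delta}$ and $n=\delta$, and ordinary HDE has $\delta=1$. Contracting Eq. (1) with $u^\mu u^\nu$ gives the exact relation

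$$3\eta\, p=\rho_m+F(\rho)-(1-\eta)\rho .\tag{3}$$

The Bianchi identity does not say how the Rastall non-conservation is shared between the components. We write

$$\nabla_\mu\big(\rho_mu^\mu u^\nu+\xi\rho_m g^{\mu\nu}\big)=Qu^\nu,\qquad \xi=\frac{w}{1+w},\tag{4}$$

and treat both choices used in the literature:

- **Law R** has $w=-\eta/(1-3\eta)$, with $\eta\neq1/4,1/3$. Each component obeys the Rastall law, as in Refs. [5,8,13].
- **Law G** has $w=0$. Matter is geodesic, as in Ref. [12].

Until the end of Sec. III, the interaction $Q$ is any smooth function of $\rho_m$ and $\rho$. The interaction of Ref. [5] is

$$Q=\sqrt{\rho/3}\,(\alpha\rho_m+\beta\rho_\Lambda).\tag{5}$$

### A. The background

In a flat expanding FRW universe, $\rho=3H^2$. A prime denotes $d/dN$ with $N=\ln a$, and $\epsilon=-H'/H=1+q$, where $q$ is the deceleration parameter. Since $p=-\rho-\rho'/3$, Eqs. (3)–(5) give

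$$\eta\rho'=(1-4\eta)\rho-F-\rho_m,\qquad \rho_m'=-m\rho_m+bF,\tag{6}$$

with $m=(1+w)(3-\alpha)$ and $b=(1+w)\beta$. In terms of $\Omega_m=\rho_m/\rho$ and $\Omega_\Lambda=F/\rho$, the first equation is

$$\Omega_m+\Omega_\Lambda=1-2\eta+2\eta q,\tag{7}$$

and it holds for any $Q$.

The "common" and "new" approaches of Ref. [5] give the name dark energy to $\rho_\Lambda$ and to $\rho-\rho_m$, respectively. They describe the same metric and the same matter, so our results apply to both.

We say that a solution has a *matter era* if, as $a\to0$,

$$\rho\to\infty,\qquad \Omega_m\to\Omega_e\ge\tfrac12,\qquad q\to q_e\le1 .\tag{8}$$

This allows large departures from the Einstein–de Sitter values.

### B. Perturbations

Tensor modes obey the equation of general relativity on the same background, and vector modes have no gradient terms. We therefore study scalar modes, with

$$ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2,\qquad u_i=\partial_iV .$$

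For wave number $k>0$, define

$$x=\frac{k}{aH},\quad \psi=\Phi'+\Phi,\quad v=\frac{kV}{a},\quad \Delta=\frac{\delta\rho}{\rho},\quad\Delta_m=\frac{\delta\rho_m}{\rho_m}.$$

Note that $x'=-(1-\epsilon)x$. The standard expressions for the perturbed Einstein tensor [16] are

$$\Delta=-\tfrac23x^2\Phi-2\psi,\qquad \delta p=2H^2\big[\psi'+3\psi-\epsilon(\psi+\Phi)\big].\tag{9}$$

The $0i$ component says that the total momentum density is proportional to $\psi$, and only serves to fix $\pi_\mu$. Varying Eq. (3), one finds

$$\delta p=c_\Lambda^2\,\delta\rho+\frac{\delta\rho_m}{3\eta},\qquad c_\Lambda^2\equiv\frac{F_\rho-1+\eta}{3\eta}.\tag{10}$$

The projections of Eq. (4) are

$$\frac{u^\mu\nabla_\mu\rho_m}{1+w}+\theta\rho_m=Q,\qquad \rho_mu^\nu\nabla_\nu u_\mu+\xi(\delta_\mu^\nu+u_\mu u^\nu)\nabla_\nu\rho_m=0 .$$

Here $\theta=\nabla_\mu u^\mu$ has perturbation $-H(xv+3\psi)$, and the acceleration is $\partial_i(\dot V+\Phi)$. Linearizing these equations and using Eqs. (9) and (10), we reach the closed system

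$$\begin{aligned}
\Phi'&=\psi-\Phi,\\
\psi'&=-s\psi-c_\Lambda^2x^2\Phi+\epsilon(\psi+\Phi)+\frac{\Omega_m}{2\eta}\Delta_m,\\
\Delta_m'&=(1+w)\big[xv+3\Phi'+J\Phi+J_1\Delta-J_2\Delta_m\big],\\
v'&=[w(3-J)-1]\,v-x(\Phi+\xi\Delta_m),
\end{aligned}\tag{11}$$

where

$$s=3(1+c_\Lambda^2),\quad J=\frac{Q}{H\rho_m},\quad J_1=\frac{\rho\,\partial_\rho Q}{H\rho_m},\quad J_2=J-\frac{\partial_{\rho_m}Q}{H}.$$

### C. Propagation speeds

For $x\ge1$ we use $Y=(\Delta,U,\Delta_m,v)$ with $U=x\psi$. By Eq. (9), $\psi$ and $x\Phi$ are $O(|Y|/x)$. Up to terms of this order, Eq. (11) becomes

$$\begin{aligned}
\Delta'&=-\tfrac23xU-(s-2\epsilon)\Delta-\frac{\Omega_m}{\eta}\Delta_m,\\
U'&=x\Big(\tfrac32c_\Lambda^2\Delta+\frac{\Omega_m}{2\eta}\Delta_m\Big)-(4-2\epsilon)U,\\
\Delta_m'&=(1+w)\big(xv+J_1\Delta-J_2\Delta_m\big),\\
v'&=-\xi x\Delta_m+[w(3-J)-1]\,v .
\end{aligned}\tag{12}$$

The full system thus has the form $Y'=(x\mathsf A+\mathsf B)Y$, with $\mathsf B$ bounded uniformly in $k$ on compact time intervals. The matrix $\mathsf A$ is block triangular, with characteristic polynomial $(\lambda^2+c_\Lambda^2)(\lambda^2+w)$.

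We call the perturbations *well posed* on an interval if their amplification there is at most polynomial in $k$. Suppose that $c_\Lambda^2<0$ or $w<0$ at some time $N_0$, so that $\mathsf A(N_0)$ has a positive eigenvalue. The usual argument for Hadamard instability then applies, as follows.

Split $Y=Y_++Y_-$, where $Y_+$ lies in the generalized eigenspaces with positive eigenvalues and $Y_-$ in the remaining ones. A Jordan basis with small off-diagonal entries gives a constant $\ell>0$ and an inner product with $Y_+\perp Y_-$ such that

$$\mathrm{Re}\langle Y_+,\mathsf A(N_0)Y_+\rangle\ge3\ell|Y_+|^2,\qquad \mathrm{Re}\langle Y_-,\mathsf A(N_0)Y_-\rangle\le\ell|Y_-|^2 .$$

On a short interval after $N_0$, and for all large $k$, we have $\|\mathsf A-\mathsf A(N_0)+\mathsf B/x\|\le\ell$. The quantity $I=|Y_+|^2-|Y_-|^2$ then obeys $I'\ge4\ell xI$. Data with $Y_-=0$ are therefore amplified exponentially in $k$.

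Finally, we insert $F_\rho=(2-n)\Omega_\Lambda$ and Eq. (7) into Eq. (10).

**Result 1.** *For any entropy and any $Q(\rho_m,\rho)$, the squared propagation speeds are $w$ and*

$$c_\Lambda^2=\frac{2q-1}{3}-\frac{\Omega_m+(n-1)\Omega_\Lambda}{3\eta}.\tag{13}$$

*If either is negative at some time, the perturbations are ill posed.*

The effective pressure $w$ of Rastall dust is known [12]. The second speed belongs to the holographic vacuum and is present under both laws. The interaction does not appear in Eq. (10), whereas it does change $v_s^2$.

## III. POSITIVE RASTALL PARAMETER

Let $\eta>0$. If $n\ge1$, Eq. (13) gives $c_\Lambda^2<(2q-1)/3$, which is at most zero for $q\le1/2$.

Entropies with $n<1$ do not help. Consider any solution that has a matter era and accelerates at some instant. At that instant, Eq. (7) gives $0<\Omega_m+\Omega_\Lambda<1-2\eta$, so $\eta<1/2$. Now write Eq. (3) as

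$$p=\frac{\rho_m}{3\eta}+P(\rho),\qquad P_\rho=c_\Lambda^2 .$$

Suppose that $c_\Lambda^2\ge0$ at all sufficiently early times. The solution passes through all large values of $\rho$, so $P$ is non-decreasing for large $\rho$, and $\liminf_{\rho\to\infty}P/\rho\ge0$. However, $p/\rho=(2q-1)/3$ and Eq. (8) give

$$\frac P\rho\to\frac{2q_e-1}{3}-\frac{\Omega_e}{3\eta}\le\frac13-\frac1{6\eta}<0,$$

which is a contradiction.

**Result 2.** *Let $\eta>0$, with either matter law and any $Q(\rho_m,\rho)$.*

*(a) The perturbations are ill posed at every instant at which $n\ge1$ and $q\le1/2$.*

*(b) For every entropy, an accelerating solution with a matter era has ill-posed perturbations at arbitrarily early times.*

The values of $\eta$ quoted in Ref. [5] are positive. Hence the positive $v_s^2$ found there for the interacting models does not make them stable.

## IV. THDE WITH A NEGATIVE RASTALL PARAMETER

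From now on $\nu\equiv-\eta>0$, $F=B\rho^{2-\delta}$ with $B>0$, and $Q$ is given by Eq. (5). Both laws have $0\le w<1/3$, and

$$c_\Lambda^2=\frac{1+\nu-(2-\delta)\Omega_\Lambda}{3\nu},\qquad s=\frac{1+4\nu-F_\rho}{\nu}.\tag{14}$$

### A. The expansion history

Put $\sigma=2\epsilon=-\rho'/\rho$, so that acceleration means $\sigma<2$. Then $\Omega_m=1+4\nu-\nu\sigma-\Omega_\Lambda$, and Eq. (6) becomes

$$\begin{aligned}
\Omega_\Lambda'&=(\delta-1)\sigma\Omega_\Lambda,\\
\nu\sigma'&=(m-\sigma)(1+4\nu-\nu\sigma)-\Omega_\Lambda\big[m+b-(2-\delta)\sigma\big].
\end{aligned}\tag{15}$$

For the area law, $\delta=1$, we have $\Omega_\Lambda=B$, $\Omega_m=\nu(s-\sigma)$ and $\sigma'=(m-\sigma)(s-\sigma)-bB/\nu$. Here $\sigma$ can decrease only between two real roots $\sigma_1<\sigma_2$. A transition from a matter era to acceleration therefore needs $\sigma_1<2<\sigma_2<s$. Since $\sigma_1+\sigma_2=m+s$, this forces $m<2$ and $b<0$, that is, $\alpha>1$ and $\beta<0$. Weakly coupled ordinary HDE thus fails for both signs of $\eta$.

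We therefore assume

$$\delta>1,\qquad 2<m\le4,\qquad\beta\ge0,\qquad\beta(2-\delta)\ge0 .\tag{16}$$

This includes every non-interacting model with $\delta>1$. A negative $\beta$ would make $\rho_m$ negative in a de Sitter state.

*Existence and uniqueness.* In a matter era, $\Omega_\Lambda\to0$ and the solution tends to a fixed point of Eq. (15). The point with $\sigma=4+1/\nu$ has $\Omega_m=0$, so the limit must be $(\Omega_\Lambda,\sigma)=(0,m)$. There $\Omega_e=1+\nu(4-m)\ge1$ and $q_e=m/2-1\le1$, so Eq. (8) holds. The eigenvalues at this point are $(\delta-1)m>0$ and $-\Omega_e/\nu<0$, so it is a saddle. Exactly one branch of its unstable manifold lies in $\Omega_\Lambda>0$. Along it $\rho_m$ stays positive, because $\rho_m'\ge-m\rho_m$.

*The future.* The quantities $z=-\rho'$ and $z_m=-\rho_m'$ are positive at early times and obey

$$z'=-sz+z_m/\nu,\qquad z_m'=-mz_m+bF_\rho z .\tag{17}$$

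Since $bF_\rho\ge0$, both remain positive. By Eq. (6), this means $bF/m<\rho_m<(1+4\nu)\rho-F$, and hence

$$\Omega_\Lambda<\Omega_{\Lambda*}\equiv\frac{(1+4\nu)(3-\alpha)}{3-\alpha+\beta}.\tag{18}$$

Thus $\rho$ and $\rho_m$ decrease, and $\rho$ is bounded away from zero. The solution exists for all $N$ and tends to the unique fixed point of Eq. (6). This is a de Sitter state with $\Omega_\Lambda=\Omega_{\Lambda*}$ and $\Omega_{m*}=1+4\nu-\Omega_{\Lambda*}$. A star will always denote a value at this point.

The linearization of Eq. (6) there has

$$\text{trace}=-(s_*+m)<0,\qquad \det=\frac{m(1+4\nu)(\delta-1)}{\nu}>0,\tag{19}$$

so the convergence is exponential in $N$.

*The transition.* At $\sigma=2$, Eq. (15) gives

$$\nu\sigma'=(m-2)(1+2\nu)-\Omega_\Lambda(m+b+2\delta-4).$$

The right side strictly decreases with time, since $\Omega_\Lambda$ increases. When $\sigma$ first reaches $2$, we have $\sigma'\le0$. Equality would give $\sigma''<0$, which contradicts $\sigma>2$ at earlier times. So $\sigma'<0$ at this and any later time with $\sigma=2$, and $\sigma$ cannot return to $2$ from below.

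**Result 3.** *Let $\eta<0$ and assume Eq. (16). Up to a rescaling of $a$, there is exactly one solution with a matter era. It has $\dot H<0$ throughout, passes from deceleration to acceleration exactly once, and tends to a de Sitter attractor.*

For $0<\eta<1/4$, $\delta>1$ and $m>0$, the determinant in Eq. (19) is negative, so the de Sitter point is a saddle. This is consistent with the bad future of non-interacting THDE reported in Ref. [5], and shows that changing the sign of $\eta$ removes it.

### B. Non-interacting case

Let $\alpha=\beta=0$. By Eq. (14), $c_\Lambda^2$ moves monotonically from $(1+\nu)/(3\nu)$ to

$$c_{\Lambda*}^2=\frac{(1+4\nu)(\delta-\delta_c)}{3\nu},\qquad \delta_c\equiv\frac{1-7\eta}{1-4\eta}.\tag{20}$$

For $\delta<\delta_c$, Result 1 gives ill-posedness at late times. Take $\delta>\delta_c$, so that $c_\Lambda\ge c_0>0$.

Fix any initial time $N_0$. Below, $C$ denotes constants independent of $k$ and $N$, and derivatives of norms are upper right derivatives. The function

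$$h=\epsilon+\Omega_m+|(c_\Lambda^2)'|$$

decays exponentially, so it is integrable on $[N_0,\infty)$. We measure a perturbation by

$$\mathcal N=(1+x)|\Phi|+|\psi|+|\Delta_m|+|v|,$$

with the extra term $x|v|$ under law G.

Put $\varphi=x\Phi$ and $D=\Delta_m/(1+w)-3\Phi$. Eq. (11) gives

$$\begin{aligned}
\varphi'&=-(2-\epsilon)\varphi+x\psi, &\qquad \psi'&=-s\psi-c_\Lambda^2x\varphi+O(h\mathcal N),\\
D'&=xv, &\qquad v'&=-(1-3w)v-wxD-(1+3w)\varphi .
\end{aligned}\tag{21}$$

The terms proportional to $x$ cancel in the derivative of $E_1^2=|\psi|^2+c_\Lambda^2|\varphi|^2$. Since $s>3$, we get

$$E_1'\le-2E_1+Ch\mathcal N,\qquad |\Phi|'\le-|\Phi|+E_1 .\tag{22}$$

Under law R, put $E_2^2=|v|^2+w|D|^2$. The terms proportional to $x$ cancel again, and $w<1/3$ gives $E_2'\le2E_1/c_0$.

Under law G, we have $D''=-(2-\epsilon)D'-x\varphi$. The term $x\varphi$ drops out of the equation for $W=D'-\psi/c_\Lambda^2$:

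$$W'=-2W+\frac{s-2}{c_\Lambda^2}\psi+O(h\mathcal N).$$

Also $|D|'\le|W|+E_1/c_0^2$ and $|v|'\le E_1/c_0$. In this case we put $E_2=|W|+|D|+|v|$.

Under either law, there is a constant $C_1$ with

$$E_2'\le C_1E_1+Ch\mathcal N .\tag{23}$$

The combination $E=(1+C_1)E_1+|\Phi|+E_2$ is equivalent to $\mathcal N$, uniformly in $k$ and $N$. Eqs. (22) and (23) give $E'\le ChE$, so Grönwall's inequality bounds $E$ for all future time. Eq. (22) then shows that $\Phi$ and $\psi$ decay to zero. For $\delta=\delta_c$, we still have $c_\Lambda^2>0$ at every finite time, and the same estimate holds on finite intervals.

**Result 4.** *Let $\eta<0$, $\delta>1$ and $Q=0$, with either matter law. The perturbations of the solution in Result 3 are well posed at all times if and only if $\delta\ge\delta_c$. If $\delta>\delta_c$, then for every $N_0$ there is a constant $C$ such that*

$$\mathcal N(N)\le C\,\mathcal N(N_0)\qquad\text{for all }N\ge N_0\text{ and all }k>0 .\tag{24}$$

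The constant depends on $N_0$, and includes the ordinary growth of structure during the matter era. The proof uses only that $c_\Lambda^2$ is bounded, with a positive lower bound, and that $h$ is integrable. Eq. (24) therefore holds for any entropy and any non-interacting solution with these properties.

The adiabatic test would have rejected these models. Take law R and $1<\delta<2$. Eq. (1) gives $p_\Lambda=(1-3\eta)p+\eta\rho$, and so

$$v_s^2=-\frac{(1+3\nu)\,\Upsilon}{3F_\rho z},\qquad \Upsilon\equiv z'+mz .$$

Applying $d/dN+m$ to the first of Eqs. (17) yields $\Upsilon'+s\Upsilon=-F_{\rho\rho}z^2/\nu>0$. In the far past, $\Upsilon=O(\rho)$ and $s\to4+1/\nu>m$, so $\Upsilon\exp\int s\,dN\to0$. It follows that $\Upsilon>0$, and **$v_s^2<0$ at all times**, including in the stable range $\delta_c<\delta<2$.

### C. An interacting case

We now use law R, as in Ref. [5], with Eq. (16) and $\delta\le2$. By Eqs. (14) and (18), the vacuum mode is faster than the matter mode at all times, $c_\Lambda^2\ge c^2_{\Lambda*}>w$, provided that

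$$\mathcal D\equiv3-\alpha+\beta-(2-\delta)(1+3\nu)(3-\alpha)>0 .\tag{25}$$

We assume this and use the stronger norm

$$\mathcal N_+=(1+x)^2|\Phi|+(1+x)|\psi|+|\Delta_m|+|v|,$$

which also controls the total density contrast $\Delta$. It is equivalent to $|Y|$ for $x\ge1$, and to $|(\Phi,\psi,\Delta_m,v)|$ for bounded $x$.

For the interaction (5), put $\gamma=\beta\Omega_\Lambda/\Omega_m$. Then

$$J=\alpha+\gamma,\qquad J_1=\tfrac12J+(2-\delta)\gamma,\qquad J_2=\gamma .$$

If $\beta>0$, then $\gamma_*=3-\alpha$. If $\beta=0$, then $\gamma=0$ and $\Omega_{m*}=0$. In this subsection, $h$ is an exponentially decaying bound on the derivatives of the background coefficients and on their distances from their limits.

Fix a large number $x_1$, and let $N_k\ge N_0$ be the first time at which $x\le x_1$. Since $\epsilon$ is integrable, $x$ is proportional to $ke^{-N}$ up to bounded factors. Therefore

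$$\int_{N_0}^{N_k}\frac{dN}{x}\le\frac C{x_1},\qquad\int_{N_k}^\infty(x+x^2)\,dN\le C(x_1),\tag{26}$$

uniformly in $k$.

*Long waves, $N\ge N_k$.* Eq. (11) differs from its de Sitter limit at $x=0$ by coefficients of size $O(x+x^2+h)$.

For $\beta=0$, the limit system has eigenvalues $-1$, $-s_*$, a simple zero, and $w(3-\alpha)-1$. The last is negative, since $w(3-\alpha)=\xi m\le4\xi<1$.

For $\beta>0$, the limit system is $\Phi'=\psi-\Phi$, $v'=-v$ and

$$\psi'=-s_*\psi-\frac{\Omega_{m*}}{2\nu}\Delta_m,\qquad\Delta_m'=-m\big[\Delta_m+2(2-\delta)\psi\big].$$

This pair has the trace and determinant in Eq. (19), so all its solutions decay.

In both cases the limit evolution is bounded. By Eq. (26) and Grönwall's inequality, the true evolution after $N_k$ is bounded uniformly in $k$.

*Short waves, $N\le N_k$.* Define

$$g=\frac{\Omega_m}{3\eta(c_\Lambda^2-w)},\qquad\chi=\Delta+g\Delta_m,\qquad\tilde U=U-\tfrac32(1+w)gv .$$

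The terms proportional to $x$ in Eq. (12) now separate into two oscillators:

$$(\chi,\tilde U)'=x\big(-\tfrac23\tilde U,\ \tfrac32c_\Lambda^2\chi\big),\qquad(\Delta_m,v)'=x\big((1+w)v,\ -\xi\Delta_m\big).$$

In the de Sitter limit, the remaining diagonal coefficients for $\chi$, $\tilde U$, $\Delta_m$ and $v$ are, in order,

$$-s_*-\mu,\qquad-4,\qquad\mu-(1+w)\gamma_*,\qquad w(3-J_*)-1,$$

where

$$\mu\equiv-(1+w)g_*J_{1*}=\frac{(1+4\nu)\,\beta\,\big[\tfrac32+(2-\delta)(3-\alpha)\big]}{\mathcal D}\ge0 .\tag{27}$$

In the normal modes $y$ of the two oscillators, the system reads

$$y'=\big[ix\mathsf L+\mathsf B_*+O(x^{-1}+h)\big]y,\qquad \mathsf L=\mathrm{diag}(c_\Lambda,-c_\Lambda,\sqrt w,-\sqrt w).$$

The matrix $\mathsf B_*$ is constant. Each of its diagonal entries is the mean of the two coefficients of the corresponding oscillator. They are $\Gamma_\Lambda=-(s_*+4+\mu)/2<0$ for the vacuum and

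$$2\Gamma_m=\begin{cases}w(3-\alpha)-1<0,&\beta=0,\\ \mu-m-1,&\beta>0,\end{cases}$$

for matter.

The entries of $\mathsf L_*$ are distinct, so the off-diagonal part of $\mathsf B_*$ can be removed by the standard transformation of asymptotic integration [17]. Put $y=(1+\mathsf T/x)\tilde y$, where $\mathsf T$ has zero diagonal and $\mathsf T_{jl}=i(\mathsf B_*)_{jl}/(\mathsf L_{*j}-\mathsf L_{*l})$. This is invertible for large $x_1$, and it gives

$$\tilde y'=\big[ix\mathsf L+\mathrm{diag}(\Gamma_\Lambda,\Gamma_\Lambda,\Gamma_m,\Gamma_m)+O(x^{-1}+h)\big]\tilde y .\tag{28}$$

By Eq. (26), the integral of the remainder is bounded uniformly in $k$. If $\Gamma_m\le0$, the evolution up to $N_k$ is therefore uniformly bounded.

If $\Gamma_m>0$, choose $N_1$ and $x_1$ so large that the integral of the norm of the remainder over $[N_1,N_k]$ is below $1/3$. Take a solution that starts in a matter mode at $N_1$. By Duhamel's formula and $e^{1/3}-1<1/2$, it is amplified by at least $\frac12e^{\Gamma_m(N_k-N_1)}$, which is of order $k^{\Gamma_m}$. Eq. (28) also bounds the evolution over $[N_0,N_1]$ in both directions, uniformly for large $k$. Hence no uniform bound exists from $N_0$.

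**Result 5.** *Let $\eta<0$ and $\delta\le2$, with law R and Eqs. (16) and (25). The bound (24) holds for $\mathcal N_+$ if and only if*

$$(1-4\eta)\,\beta\,\big[\tfrac32+(2-\delta)(3-\alpha)\big]\le(m+1)\,\mathcal D .\tag{29}$$

*Otherwise, short waves are amplified at least as $k^{(\mu-m-1)/2}$ before they leave the horizon.*

The condition always holds for $\beta=0$, but it can fail for $\beta>0$. For example, $\alpha=0$, $\beta=1$, $\delta=1.01$ and small $|\eta|$ give $\mu\simeq4.3$, while $m+1\simeq4$.

## V. COMPARISON WITH OBSERVATIONAL RESULTS

No new fit is made here, but the results bear directly on existing ones.

The model of Ref. [8] has $S\propto e^{\varsigma A}-1$ with $\varsigma>0$, so $n=\varsigma A/(1-e^{-\varsigma A})>1$. Its best fit has $\eta=0.1018\pm0.0023$ and $q_0\simeq-0.62$. The radiation included there only adds $\Omega_r$ to $\Omega_m$ in Eq. (13). Hence

$$c_\Lambda^2<\frac{2q_0-1}{3}\simeq-0.75$$

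today. With the local cutoff (2), this solution is ill posed, and making the matter geodesic does not repair it.

The stable family contains $\delta=2$, where $F$ is constant. Under law G, its expansion history is exactly that of $\Lambda$CDM, in agreement with Ref. [12]. Under law R, it is the background constrained in Ref. [13], whose result in our convention is $-0.0007<\eta<0.0001$ at 68% confidence. For negative $\eta$ of this size, $\delta_c<1.003$, so almost every $\delta>1$ is stable.

Growth data can distinguish these models. Under law G with $Q=0$, the quasi-static approximation to Eq. (11) gives

$$\Delta_m''+(1-q)\Delta_m'\simeq\frac32\,\frac{\Omega_m}{1-\eta-(2-\delta)\Omega_\Lambda}\,\Delta_m .$$

For $\delta<2$, the response of the vacuum thus strengthens gravity at late times. This approximation is not used in any of the proofs.

There is also a price for small $|\eta|$. By Eqs. (14) and (20), the non-interacting model has $0<c_\Lambda^2\le1$ at all times if and only if

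$$\eta\le-\frac12,\qquad\frac{1-7\eta}{1-4\eta}\le\delta\le\frac{1-10\eta}{1-4\eta}.$$

For smaller $|\eta|$, the vacuum mode is superluminal at early times. Cosmic time still increases along both the light cone and the sound cone, so these backgrounds have no closed causal curves, as in $k$-essence [18]. If subluminal propagation is required, however, small $|\eta|$ is excluded.

## VI. SUMMARY

With the apparent-horizon cutoff imposed locally, the holographic vacuum of Rastall theory propagates at the speed (13), which differs from the adiabatic sound speed. A matter era, later acceleration and well-posed perturbations can coexist if and only if $\eta<0$. For $\eta>0$, the obstruction holds for every entropy and every interaction $Q(\rho_m,\rho)$.

For $\eta<0$, non-interacting THDE with $\delta>(1-7\eta)/(1-4\eta)$ has a unique history from matter domination to de Sitter space, and it is linearly stable on all scales. An interaction is therefore needed neither for a regular future nor for stability. When one is present in the range of Result 5, Eq. (29) decides whether uniform stability survives.

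The stability statements are linear, omit radiation, and rest on the local definition (2). A cutoff built from the expansion scalar agrees with that definition on flat backgrounds, but it is a different theory for perturbations and is not covered here.
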